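\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheoremstyle{dashsl}{}{}{\slshape}{}{\bfseries}{ ---}{ }{}
\newtheoremstyle{dashup}{}{}{\upshape}{}{\bfseries}{ ---}{ }{}
\theoremstyle{dashsl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{dashup}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IH}{\mathbb H}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\ko}{\mathcal O}
\newcommand{\ki}{\mathcal I}
\newcommand{\qq}{\mathfrak q}
\newcommand{\pp}{\mathfrak p}
\newcommand{\dd}{\mathfrak d}
\newcommand{\rr}{\mathfrak r}
\newcommand{\gothf}{\mathfrak f}
\newcommand{\gothg}{\mathfrak g}
\newcommand{\DD}{\mathfrak D}
\newcommand{\LL}{\mathfrak L}
\newcommand{\vacuum}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}

\begin{document}
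\title{A Short Proof of Lehn's Formula for\\ Hilbert Schemes of Points on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove Lehn's formula for the commutator of the boundary operator with
Nakajima's operators, for every smooth complex projective surface. A dimension
count gives the double commutator with two creation operators up to a constant.
Self-adjointness then determines the boundary operator up to a sequence of
divisor classes. The constant and the divisors are read off by restriction to
the symmetric products of a curve.
\end{abstract}

\section*{Introduction}

Let $X$ be a smooth complex projective surface and $X^{[n]}$ its Hilbert scheme
of $n$ points. The space $\IH=\bigoplus_nH^*(X^{[n]};\IQ)$ carries two structures
of different origin. Each summand is a ring under the cup product. The whole sum
is a Fock space for operators $\qq_n(\alpha)$, $n\in\IZ$, $\alpha\in H^*(X;\IQ)$,
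by the work of Nakajima \cite{Nakajima} and Grojnowski \cite{Grojnowski}. A
comparison of the two begins with the following question:

{\em How does multiplication by the boundary divisor, the locus of non-reduced
subschemes, act on the Fock space?}

The answer is the main theorem of Lehn's paper \cite[Theorem 3.10]{Lehn}. Let
$\dd$ be multiplication by $c_1(\ko_X^{[n]})$, which is $-\frac12$ times the class
of the boundary. Then
\begin{equation}\label{intro}
[\dd,\qq_n(\alpha)]=n\,\LL_n(\alpha)+\frac{n(|n|-1)}{2}\,\qq_n(K\alpha),
\end{equation}
where the $\LL_n$ are the Virasoro operators and $K$ is the canonical class of $X$.

Lehn obtains (\ref{intro}) by computing $[[\dd,\qq_n],\qq_m]$ for all $n$ and $m$.
He analyses three kinds of composite correspondences: those with $n,m>0$, those
with opposite signs and $n+m\neq0$, and those with $n+m=0$. The last kind leaves
a divisor undetermined, which he finds by differentiating the vertex operator of
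Nakajima and Grojnowski. Nakajima \cite{More} has a different proof, by Jack
polynomials, for the equivariant cohomology of the affine plane; it does not
cover general surfaces. Maulik and Negu\c{t} \cite{MN} gave a second proof for all
projective surfaces. They establish a stronger identity in Chow groups. These are
not generated from the vacuum, so the whole identity has to be obtained by
intersection theory. Heisenberg and Virasoro operators also arise from the action
of a deformed $W_{1+\infty}$-algebra constructed by Mellit, Minets, Schiffmann and
Vasserot \cite{MMSV}.

The proof given here is cohomological, like Lehn's, and has three steps.

1. For $n,m>0$ the operator $[[\dd,\qq_n(\alpha)],\qq_m(\beta)]$ is a multiple of
$\qq_{n+m}(\alpha\beta)$ for dimension reasons. Restriction to a curve shows that
the factor is $-nm$.

2. Hence $\dd$ differs from an explicit cubic operator by a derivation of the Fock
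space. This derivation cannot lower the number of factors of a monomial. Being
self-adjoint, it cannot raise that number either. This proves (\ref{intro}) for
$n>0$, with an unknown divisor $K_n$ in place of $\binom n2K$.

3. Restriction to a smooth curve $C\subset X$ gives
$\binom n2\deg K_C=\binom n2C^2+K_nC$. So $K_n=\binom n2K$ by the adjunction formula.

The main saving is Step 2, which replaces the geometry of both cases with
opposite signs by a few lines of linear algebra. We also do without the vertex
operator, the smoothness of nested Hilbert schemes, and the intersection
multiplicities of composite correspondences. Coordinates are used once, for a
transversality check. The results on Hilbert schemes that we quote are those of
Fogarty and Brian\c{c}on (Theorem \ref{FB}) and the Fock space structure (Theorem
\ref{Fock}). They precede Lehn's formula and are also assumed in his proof.

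Several ideas are borrowed. The comparison of the two orders of composition off the
diagonal in Step 1 comes from the proof of \cite[Proposition 3.12]{Lehn}, and
testing $K_n$ against $C^{[n]}$ comes from \cite[Section 3.4]{Lehn}. Embedded curves
were brought into the subject by Grojnowski and Nakajima, and Lemma
\ref{restriction} is a variant of \cite[Lemma 9.21]{Lectures}. Analogues of the
creation operators for curves occur in work of Ran \cite{Ran}. The cubic operator
is well known from reformulations of (\ref{intro}); see \cite{FW,More}. To my
knowledge, Step 2 and the use of the restriction map to find the factor $-nm$ are
new.

Section \ref{Prelim} contains the dimension count. Section \ref{Cohomology} recalls
Nakajima's operators and proves the lemma behind Step 2. In Section
\ref{Boundary} we introduce the cubic operator, compute on a curve, and then
state and prove the theorem. Signs are normalised as in \cite{Lehn}.

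\section{Preliminaries}\label{Prelim}

Throughout, $X$ is a smooth irreducible projective surface over $\mathbb C$.
Cohomology and Chow groups have rational coefficients. Locally closed subsets are
given the reduced structure.

\subsection{Hilbert schemes of points}

Let $\rho:X^{[n]}\to S^nX$ be the Hilbert--Chow morphism.

\begin{theorem}[Fogarty \cite{Fogarty}, Brian\c{c}on \cite{Briancon}]\label{FB}
The scheme $X^{[n]}$ is smooth, projective and irreducible of dimension $2n$. For
$n>0$ and $x\in X$ the fibre $\rho^{-1}(nx)$ is irreducible of dimension $n-1$.
\end{theorem}

Consequently the fibre of $\rho$ over a cycle with $k$ distinct points has
dimension $n-k$, and the locus $X^{[n]}_0$ of subschemes supported at a single point
is irreducible of dimension $n+1$.

Let $\ko_X^{[n]}$ be the direct image on $X^{[n]}$ of the structure sheaf of the
universal family. It is a vector bundle with fibre $H^0(\ko_\xi)$ at $\xi$. We put
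$\lambda_n:=c_1(\ko_X^{[n]})$. On a variety that parametrises a flat family of
subschemes $\xi$ of length $n$, the pull-back of $\lambda_n$ is written $\lambda(\xi)$.

\subsection{Incidence varieties}\label{Incidence}

For a cycle $\gamma$, the notation $\xi'-\xi=\gamma$ stands for the two closed
conditions $\xi\subset\xi'$ and $\rho(\xi')=\rho(\xi)+\gamma$.

\begin{definition}
For $n>0$ and $\ell\geq0$ let $Q^{[\ell+n,\ell]}\subset X^{[\ell+n]}\times X\times X^{[\ell]}$
be the closure of the set of triples $(\xi',x,\xi)$ with $\xi'-\xi=nx$ and $x\notin\xi$.
\end{definition}

These triples are parametrised by an open subset of $X_0^{[n]}\times X^{[\ell]}$, so
$Q^{[\ell+n,\ell]}$ is irreducible of dimension $2\ell+n+1$.

Now fix $n,m>0$ and $\ell\geq0$. Put $d:=2\ell+n+m$ and
$$Z:=\{(\xi',x,y,\xi)\mid\xi'-\xi=nx+my\}\subset X^{[\ell+n+m]}\times X\times X\times X^{[\ell]}.$$
Let $Z_\Delta\subset Z$ be the closed subset where $x=y$, and let $U:=Z\setminus Z_\Delta$.
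We regard $Q^{[\ell+n+m,\ell]}$ as a subvariety of $Z_\Delta$.

\begin{lemma}\label{dimension}
The set $Z$ has dimension $d+2$ and has exactly one component of that dimension. The
set $Z_\Delta$ has dimension $d+1$, and its only component of that dimension is
$Q^{[\ell+n+m,\ell]}$.
\end{lemma}

\begin{proof}
Consider the part of $Z$ where the support of $\xi$ has $k$ points and that of $\xi'$
has $k+j$ points. The support of $\xi'$ determines $x$, $y$, $\rho(\xi)$ and
$\rho(\xi')$ up to finitely many choices. So this part has dimension at most
$$2(k+j)+(\ell-k)+(\ell+n+m-k-j)=d+j.$$
On $Z$ we have $j\leq2$. Equality means that $x$, $y$ and $\xi$ are pairwise disjoint,
and this locus is parametrised bijectively by an open subset of the irreducible
variety $X_0^{[n]}\times X_0^{[m]}\times X^{[\ell]}$ of dimension $d+2$. On $Z_\Delta$ we
have $j\leq1$. Equality means $x\notin\xi$, and the closure of this locus is
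$Q^{[\ell+n+m,\ell]}$.
\end{proof}

One can pass from $\xi$ to $\xi'$ in two orders. Let
\begin{align*}
V_1&:=\{(\xi',x,\eta_1,y,\xi)\mid\xi'-\eta_1=nx,\ \eta_1-\xi=my\},\\
V_2&:=\{(\xi',y,\eta_2,x,\xi)\mid\xi'-\eta_2=my,\ \eta_2-\xi=nx\},
\end{align*}
and let $\pi_i:V_i\to Z$ be the proper map that sends such a point to $(\xi',x,y,\xi)$.

\begin{lemma}\label{offdiagonal}
Both $\pi_i$ are isomorphisms over $U$, and on $U$ we have
$$\lambda(\xi')-\lambda(\eta_1)=\lambda(\eta_2)-\lambda(\xi).$$
\end{lemma}

\begin{proof}
Over a point of $U$, the scheme $\eta_1$ must agree with $\xi'$ at $y$ and with $\xi$
elsewhere. So $\pi_1$ is injective over $U$, and likewise $\pi_2$.

Let $\Xi\subset\Xi'\subset U\times X$ be the two flat families. The kernel of
$\ko_{\Xi'}\to\ko_\Xi$ is flat over $U$ and is supported on the graphs of $x$ and $y$.
These are disjoint, so the kernel is a direct sum $\ki_x\oplus\ki_y$ of flat ideals.
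The quotients $\ko_{\Xi'}/\ki_x$ and $\ko_{\Xi'}/\ki_y$ are extensions of flat sheaves.
They define families $\eta_1$ and $\eta_2$, and hence inverses of $\pi_1$ and $\pi_2$
over $U$. Both sides of the formula equal the first Chern class of the direct
image of $\ki_x$ on $U$.
\end{proof}

\section{The cohomology as a Fock space}\label{Cohomology}

Let $\IH:=\bigoplus_{n\geq0}H^*(X^{[n]})$, and let $\vacuum\in H^0(X^{[0]})$ be the unit.
Commutators, symmetric algebras and adjoints are taken in the graded sense with
respect to the parity of the cohomological degree. The Poincar\'e pairings of the
summands give a non-degenerate form on $\IH$, and adjoints are defined by
$(\gothf u,v)=(-1)^{|\gothf||u|}(u,\gothf^\dagger v)$. Thus
$(\gothf\gothg)^\dagger=(-1)^{|\gothf||\gothg|}\gothg^\dagger\gothf^\dagger$.

\subsection{Correspondences and Nakajima's theorem}

A cycle class $w$ on a product $Y_1\times Y_2$ of smooth projective varieties induces
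the map $H^*(Y_2)\to H^*(Y_1)$, $u\mapsto p_{1*}(w\cdot p_2^*u)$. By the K\"unneth formula
and Poincar\'e duality, this map vanishes only if $w$ is homologous to zero. In
particular a non-empty subvariety induces a non-zero map. The composite of two
such maps is induced by pulling both classes back to the triple product,
intersecting them and pushing forward. The intersection product of classes
supported on closed subsets $S$ and $T$ of a smooth variety is defined in
$A_*(S\cap T)$, whether or not the intersection is proper. See
\cite[Sections 8.1 and 16.1]{Fulton}.

\begin{definition}[Nakajima]
For $n>0$, $\alpha\in H^*(X)$ and $u\in H^*(X^{[\ell]})$, let
$\qq_n(\alpha)u\in H^*(X^{[\ell+n]})$ be the image of $\alpha\otimes u$ under the map
induced by $[Q^{[\ell+n,\ell]}]$. Put $\qq_{-n}(\alpha):=(-1)^n\qq_n(\alpha)^\dagger$ and
$\qq_0:=0$.
\end{definition}

We write $\delta_\nu=1$ if $\nu=0$ and $\delta_\nu=0$ otherwise.

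\begin{theorem}[Nakajima \cite{Nakajima}, Grojnowski \cite{Grojnowski}]\label{Fock}
For all $n,m\in\IZ$ and $\alpha,\beta\in H^*(X)$,
$$[\qq_n(\alpha),\qq_m(\beta)]=n\,\delta_{n+m}\int_X\alpha\beta\cdot\id_\IH.$$
Applying the operators $\qq_n(\alpha)$, $n>0$, to $\vacuum$ identifies $\IH$ with the
symmetric algebra of $\bigoplus_{n>0}H^*(X)$.
\end{theorem}

The value of the constant is due to Ellingsrud and Str\o{}mme \cite{ES}, and the
second assertion uses G\"ottsche's formula \cite{Goettsche}.

\subsection{Self-adjoint derivations}

Let $F_k\subset\IH$ be the span of the monomials
$\qq_{n_1}(\alpha_1)\cdots\qq_{n_k}(\alpha_k)\vacuum$ with all $n_i>0$. By Theorem
\ref{Fock} we have $\IH=\bigoplus_kF_k$, and for $n>0$ the adjoint of $\qq_n(\alpha)$
maps $F_k$ to $F_{k-1}$, where $F_{-1}=0$. Moving the factors of the longer of two
monomials across the pairing therefore shows that the $F_k$ are mutually
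orthogonal. In particular the pairing is non-degenerate on each of them.

\begin{lemma}\label{derivation}
Let $\rr$ be an even self-adjoint operator on $\IH$ that preserves each
$H^*(X^{[n]})$ and kills $\vacuum$. Suppose that
$[[\rr,\qq_n(\alpha)],\qq_m(\beta)]=0$ for all $n,m>0$ and all $\alpha,\beta$. Then there
are linear maps $T_n:H^*(X)\to H^*(X)$ such that
$$[\rr,\qq_n(\alpha)]=\qq_n(T_n\alpha)\qquad\text{for all }n>0.$$
\end{lemma}

\begin{proof}
The operator $[\rr,\qq_n(\alpha)]$ commutes with the generators of the symmetric
algebra $\IH$. Hence it is multiplication, in this algebra, by its value
$\rr\,\qq_n(\alpha)\vacuum$ on the vacuum. This value lies in $H^*(X^{[n]})$ with $n>0$,
so it has no component in $F_0$. By the Leibniz rule,
$\rr F_k\subset\bigoplus_{j\geq k}F_j$. For $k\geq2$ we conclude that
$$(\rr F_1,F_k)=(F_1,\rr F_k)=0.$$
So $\rr\,\qq_n(\alpha)\vacuum$ lies in $F_1\cap H^*(X^{[n]})$, and it equals
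$\qq_n(T_n\alpha)\vacuum$ for a unique class $T_n\alpha$.
\end{proof}

\section{The boundary operator}\label{Boundary}

Let $\dd$ be the operator on $\IH$ that acts on $H^*(X^{[n]})$ as the cup product with
$\lambda_n$. It is even and self-adjoint, and $\dd\vacuum=0$. Following Lehn, we call
$\gothf':=[\dd,\gothf]$ the derivative of an operator $\gothf$.

\subsection{Virasoro generators and the cubic operator}

Let $\tau_k:H^*(X)\to H^*(X^k)=H^*(X)^{\otimes k}$ be the push-forward along the
diagonal. We write $\qq_{a_1}\cdots\qq_{a_k}\tau_k(\alpha)$ for the image of
$\tau_k(\alpha)$ under the linear map
$\alpha_1\otimes\dots\otimes\alpha_k\mapsto\qq_{a_1}(\alpha_1)\cdots\qq_{a_k}(\alpha_k)$.

\begin{definition}
With indices running over $\IZ$, put
$$\LL_n(\alpha):=\frac12\sum_{a+b=n}\qq_a\qq_b\,\tau_2(\alpha)\quad(n\neq0),\qquad
\DD:=-\frac16\sum_{a+b+c=0}\qq_a\qq_b\qq_c\,\tau_3(1).$$
\end{definition}

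Since $\qq_0=0$, no two indices in a non-zero term of these sums add up to zero. The
factors of each term therefore commute, and we may apply those with negative index
first. So only finitely many terms act non-trivially on a given vector, and
$\DD\vacuum=0$. The operator $\DD$ is even and preserves each $H^*(X^{[n]})$. The
remaining Virasoro generator $\LL_0(\alpha):=\sum_{a>0}\qq_a\qq_{-a}\tau_2(\alpha)$ will
occur only with coefficient zero.

\begin{lemma}\label{cubic}
The operator $\DD$ is self-adjoint. For $n\neq0$ and $m\in\IZ$,
$$[\DD,\qq_n(\alpha)]=n\,\LL_n(\alpha),\qquad
[\LL_n(\alpha),\qq_m(\beta)]=-m\,\qq_{n+m}(\alpha\beta).$$
\end{lemma}

\begin{proof}
The tensor $\tau_k(\alpha)$ is graded symmetric. Hence the adjoint of
$\qq_a\qq_b\qq_c\tau_3(1)$ is $(-1)^{a+b+c}\qq_{-c}\qq_{-b}\qq_{-a}\tau_3(1)$, and
$\DD^\dagger=\DD$. The two formulas follow by summing the cases $k=3$ and $k=2$ of
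$$[\qq_{a_1}\cdots\qq_{a_k}\tau_k(\alpha),\qq_m(\beta)]
=-m\sum_{j:\,a_j=-m}\qq_{a_1}\cdots\widehat{\qq_{a_j}}\cdots\qq_{a_k}\,\tau_{k-1}(\alpha\beta).$$
To prove this identity, expand the left side by the Leibniz rule and Theorem
\ref{Fock}. The sign of the $j$-th term is the sign of moving the $j$-th tensor factor
to the last place, so the symmetry of $\tau_k(\alpha)$ absorbs it. Multiplying the
last factor of $\tau_k(\alpha)$ on the right by $\beta$ and integrating it over $X$ gives
$\tau_{k-1}(\alpha\beta)$, by the projection formula.
\end{proof}

\subsection{Restriction to a curve}

Let $C\subset X$ be a smooth irreducible projective curve. Its Hilbert scheme
$C^{[\ell]}=S^\ell C$ is a smooth $\ell$-dimensional subvariety of $X^{[\ell]}$, whose
points we regard as divisors on $C$. Let
$$R:\IH\longrightarrow\bigoplus_{\ell\geq0}H^*(C^{[\ell]})$$
be the restriction map. We keep the notation $\lambda_\ell$, $\dd$ and $\gothf'$ on the
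target, so that $R\dd=\dd R$. For $n>0$ let $\sigma:C\times C^{[\ell]}\to C^{[\ell+n]}$ be the
finite map $(x,\xi)\mapsto nx+\xi$, and put
$$\pp_n(\alpha)u:=\sigma_*(\alpha|_C\otimes u),\qquad\alpha\in H^*(X),\ u\in H^*(C^{[\ell]}).$$

\begin{lemma}\label{restriction}
$R\,\qq_n(\alpha)=\pp_n(\alpha)\,R$ for all $n>0$.
\end{lemma}

\begin{proof}
The left side is induced by the intersection product of $Q:=Q^{[\ell+n,\ell]}$ with
$C^{[\ell+n]}\times X\times X^{[\ell]}$. As a set, the intersection is
$$G=\{(nx+\xi,x,\xi)\mid x\in C,\ \xi\in C^{[\ell]}\}.$$
It is irreducible of the expected dimension $\ell+1$, and $[G]$ induces the right
side. It remains to check transversality at one point of $G$.

Take a point with $x\notin\xi$. Locally in the analytic topology, $X^{[\ell+n]}$ is then
$X^{[n]}\times X^{[\ell]}$, the subvariety $C^{[\ell+n]}$ is $C^{[n]}\times C^{[\ell]}$, and $Q$
maps onto $X_0^{[n]}\times X^{[\ell]}$. So we may assume $\ell=0$. Choose coordinates
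$(z,w)$ centred at $x$ with $C=\{w=0\}$. The subschemes near $nx\subset C$ have ideals
$(f(z),w-g(z))$, where $f$ is monic of degree $n$ and $\deg g<n$, and the coefficients
of $f$ and $g$ are coordinates on $X^{[n]}$. Here $C^{[n]}$ is given by $g=0$. The
variety $Q$ consists of the subschemes with $f=(z-t)^n$, together with their support
$(t,g(t))$. It is smooth with coordinates $t$ and the coefficients of $g$, so it is
transversal to $\{g=0\}$.
\end{proof}

\begin{lemma}\label{curve}
For all $n,m>0$,
$$\int_{C^{[n]}}\dd\,\pp_n(1)\vacuum=\binom n2\deg K_C,\qquad
[\pp_n'(1),\pp_m(1)]=-nm\,\pp_{n+m}(1).$$
\end{lemma}

\begin{proof}
Let $\Theta=\{(x,\xi)\mid x\in\xi\}\subset C\times C^{[\ell]}$ be the universal divisor. The
kernel of $\ko_{nx+\xi}\to\ko_\xi$ has a filtration with quotients $\ko_C(-\xi-jx)|_x$,
$0\leq j<n$. As $(x,\xi)$ varies, these form the line bundles
$\ko(-\Theta)\otimes\omega_C^{\otimes j}$. Therefore
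$\sigma^*\lambda_{\ell+n}-\lambda_\ell=\binom n2K_C-n\Theta$, and by the projection formula
$$\pp_n'(1)u=\sigma_*\Bigl(\bigl(\tbinom n2K_C-n\Theta\bigr)\cdot(1\otimes u)\Bigr).$$
For $\ell=0$ the divisor $\Theta$ is empty, and the first formula follows.

Let $s:C\times C\times C^{[\ell]}\to C^{[\ell+n+m]}$ send $(x,y,\xi)$ to $nx+my+\xi$. Both
$\pp_n'(1)\pp_m(1)u$ and $\pp_m(1)\pp_n'(1)u$ are obtained by multiplying $u$ with a
pull-back of $\binom n2K_C-n\Theta$ and applying $s_*$. In the first case the pull-back
is along $(x,y,\xi)\mapsto(x,my+\xi)$, and in the second along
$(x,y,\xi)\mapsto(x,\xi)$. The two pull-backs of $K_C$ agree. The first pull-back of
$\Theta$ exceeds the second by $m\Delta$, where $\Delta=\{x=y\}$. Hence the commutator
sends $u$ to $-nm\,s_*(\Delta\cdot u)=-nm\,\pp_{n+m}(1)u$.
\end{proof}

\subsection{The derivative of $\qq_n$}

\begin{theorem}[Lehn]\label{main}
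Let $K$ be the canonical class of $X$. For all integers $n,m$ and all
$\alpha,\beta\in H^*(X)$:
\begin{enumerate}
\item $\displaystyle[\qq_n'(\alpha),\qq_m(\beta)]=-nm\Bigl\{\qq_{n+m}(\alpha\beta)
+\frac{|n|-1}{2}\,\delta_{n+m}\int_XK\alpha\beta\cdot\id_\IH\Bigr\}$,
\item $\displaystyle\qq_n'(\alpha)=n\,\LL_n(\alpha)+\frac{n(|n|-1)}{2}\,\qq_n(K\alpha)$.
\end{enumerate}
\end{theorem}

We first prove part 1 for positive indices. The next subsection deduces the rest.

\begin{proposition}\label{positive}
If $n,m>0$, then $[\qq_n'(\alpha),\qq_m(\beta)]=-nm\,\qq_{n+m}(\alpha\beta)$.
\end{proposition}

\begin{proof}
We work on $H^*(X^{[\ell]})$ and use the notation of Section \ref{Incidence}. Let
$v_1\in A_{d+2}(V_1)$ be the intersection product of the pull-backs of
$[Q^{[\ell+n+m,\ell+m]}]$ and $[Q^{[\ell+m,\ell]}]$. Define $v_2\in A_{d+2}(V_2)$ in the same
way, with $n$ and $m$ exchanged. The maps induced by $\pi_{1*}v_1$ and $\pi_{2*}v_2$
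send $\alpha\otimes\beta\otimes u$ to
$$\qq_n(\alpha)\qq_m(\beta)u\qquad\text{and}\qquad
(-1)^{|\alpha||\beta|}\qq_m(\beta)\qq_n(\alpha)u,$$
respectively. These agree by Theorem \ref{Fock}. By Lemma \ref{dimension} the group
$A_{d+2}(Z)$ is spanned by one subvariety, and this subvariety induces a non-zero
map. Hence $\pi_{1*}v_1=\pi_{2*}v_2$ in $A_{d+2}(Z)$.

By the projection formula, the map
$\alpha\otimes\beta\otimes u\mapsto[\qq_n'(\alpha),\qq_m(\beta)]u$ is induced by
$$w:=\pi_{1*}\bigl((\lambda(\xi')-\lambda(\eta_1))\cap v_1\bigr)
-\pi_{2*}\bigl((\lambda(\eta_2)-\lambda(\xi))\cap v_2\bigr)\in A_{d+1}(Z).$$
Lemma \ref{offdiagonal} and the equality $\pi_{1*}v_1=\pi_{2*}v_2$ show that $w|_U=0$.
The sequence
$$A_{d+1}(Z_\Delta)\longrightarrow A_{d+1}(Z)\longrightarrow A_{d+1}(U)$$
is exact \cite[Proposition 1.8]{Fulton}, and by Lemma \ref{dimension} its first term
is spanned by $[Q^{[\ell+n+m,\ell]}]$. So there is a rational number $\mu$, depending
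possibly on $n$, $m$ and $\ell$ but not on $\alpha$ and $\beta$, such that
$$[\qq_n'(\alpha),\qq_m(\beta)]=\mu\,\qq_{n+m}(\alpha\beta)\quad\text{on }H^*(X^{[\ell]}).$$

Take $\alpha=\beta=1$, apply both sides to the unit of $H^*(X^{[\ell]})$, and apply $R$ for
a smooth hyperplane section $C$. Lemmas \ref{restriction} and \ref{curve} give
$(\mu+nm)\,\pp_{n+m}(1)1_{C^{[\ell]}}=0$. The class $\pp_{n+m}(1)1_{C^{[\ell]}}$ is non-zero,
since it is the push-forward of a fundamental class under a finite map of
projective varieties. Thus $\mu=-nm$.
\end{proof}

\subsection{The canonical class, end of the proof}

Put $\rr:=\dd-\DD$. By Lemma \ref{cubic} and Proposition \ref{positive}, this operator
satisfies the hypotheses of Lemma \ref{derivation}. So for $n>0$ there are linear
maps $T_n$ with
\begin{equation}\label{shape}
\qq_n'(\alpha)-n\,\LL_n(\alpha)=[\rr,\qq_n(\alpha)]=\qq_n(T_n\alpha).
\end{equation}

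\begin{proposition}\label{canonical}
$T_n\alpha=\binom n2K\alpha$ for all $n>0$ and $\alpha\in H^*(X)$.
\end{proposition}

\begin{proof}
Applied to the vacuum, (\ref{shape}) reads
\begin{equation}\label{vacuum}
\dd\,\qq_n(\alpha)\vacuum=\frac n2\sum_{a=1}^{n-1}\qq_a\qq_{n-a}\tau_2(\alpha)\vacuum
+\qq_n(T_n\alpha)\vacuum.
\end{equation}
Pair this with $\qq_n(\beta)\vacuum$. Since $F_2$ is orthogonal to $F_1$, the right side
gives $(-1)^{n-1}n\int_X(T_n\alpha)\beta$ by Theorem \ref{Fock}. The left side gives the
integral of $\alpha\otimes\beta$ over a cycle on $X^{[n]}\times X\times X$, namely the product
of $\lambda_n$ with the two pull-backs of $[Q^{[n,0]}]$. This cycle has dimension
$2(n+3)-(2n+4)-1=1$. It is supported on the triples $(\zeta,x,y)$ with
$nx=\rho(\zeta)=ny$, where the two projections to $X$ coincide. So the left side gives
the integral of $\alpha\beta$ over a $1$-cycle on $X$ that does not depend on $\alpha$ or
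$\beta$. By Poincar\'e duality, $T_n$ is multiplication by the class of a rational
divisor $K_n$.

Now let $C\subset X$ be any smooth irreducible projective curve. Put $\alpha=1$ in
(\ref{vacuum}) and integrate over $C^{[n]}$, using Lemma \ref{restriction}. Each of the
$n-1$ terms $\qq_a\qq_{n-a}\tau_2(1)\vacuum$ gives $\int_{C\times C}\tau_2(1)=C^2$, and the
last term gives $K_nC$. The left side was computed in Lemma \ref{curve}. Thus
$$\binom n2\deg K_C=\binom n2\,C^2+K_nC.$$
As $\deg K_C=C^2+KC$, the divisor $K_n-\binom n2K$ has degree zero on $C$. By Bertini's
theorem every divisor on $X$ is linearly equivalent to a difference of two such
curves. So $K_n-\binom n2K$ is numerically trivial, and by the Hodge index theorem
its class in $H^2(X;\IQ)$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $n=0$ both sides of both formulas vanish. For $n>0$ we have shown that
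$[\rr,\qq_n(\alpha)]=\binom n2\qq_n(K\alpha)$. Since $\rr$ is even and self-adjoint, taking
adjoints gives $[\rr,\qq_{-n}(\alpha)]=-\binom n2\qq_{-n}(K\alpha)$. Together these say that
$$[\rr,\qq_n(\alpha)]=\frac{n(|n|-1)}2\,\qq_n(K\alpha)\qquad\text{for all }n\neq0.$$
Adding $[\DD,\qq_n(\alpha)]=n\,\LL_n(\alpha)$ proves part 2. Now take the commutator of part
2 with $\qq_m(\beta)$. Lemma \ref{cubic} and Theorem \ref{Fock} give
$$[\qq_n'(\alpha),\qq_m(\beta)]=-nm\,\qq_{n+m}(\alpha\beta)
+\frac{n^2(|n|-1)}2\,\delta_{n+m}\int_XK\alpha\beta\cdot\id_\IH.$$
This is part 1, because $n^2\delta_{n+m}=-nm\,\delta_{n+m}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Briancon} J.~Brian\c{c}on, {\em Description de $\mathrm{Hilb}^n\mathbb C\{x,y\}$}.
Invent.\ Math.\ 41 (1977), 45--89.

\bibitem{ES} G.~Ellingsrud, S.~A.~Str\o{}mme, {\em An intersection number for the punctual
Hilbert scheme of a surface}. Trans.\ Amer.\ Math.\ Soc.\ 350 (1998), 2547--2552.

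\bibitem{Fogarty} J.~Fogarty, {\em Algebraic families on an algebraic surface}.
Amer.\ J.\ Math.\ 90 (1968), 511--521.

\bibitem{FW} I.~Frenkel, W.~Wang, {\em Virasoro algebra and wreath product convolution}.
J.\ Algebra 242 (2001), 656--671.

\bibitem{Fulton} W.~Fulton, {\em Intersection Theory}. Springer, 1984.

\bibitem{Goettsche} L.~G\"ottsche, {\em The Betti numbers of the Hilbert scheme of points on
a smooth projective surface}. Math.\ Ann.\ 286 (1990), 193--207.

\bibitem{Grojnowski} I.~Grojnowski, {\em Instantons and affine algebras I: the Hilbert
scheme and vertex operators}. Math.\ Res.\ Lett.\ 3 (1996), 275--291.

\bibitem{Lehn} M.~Lehn, {\em Chern classes of tautological sheaves on Hilbert schemes of
points on surfaces}. Invent.\ Math.\ 136 (1999), 157--207; arXiv:math/9803091.

\bibitem{MN} D.~Maulik, A.~Negu\c{t}, {\em Lehn's formula in Chow and conjectures of
Beauville and Voisin}. arXiv:1904.05262.

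\bibitem{MMSV} A.~Mellit, A.~Minets, O.~Schiffmann, E.~Vasserot, {\em Coherent sheaves on
surfaces, COHAs and deformed $W_{1+\infty}$-algebras}. arXiv:2311.13415.

\bibitem{Nakajima} H.~Nakajima, {\em Heisenberg algebra and Hilbert schemes of points on
projective surfaces}. Ann.\ of Math.\ 145 (1997), 379--388.

\bibitem{Lectures} H.~Nakajima, {\em Lectures on Hilbert Schemes of Points on Surfaces}.
University Lecture Series 18, Amer.\ Math.\ Soc., 1999.

\bibitem{More} H.~Nakajima, {\em More lectures on Hilbert schemes of points on surfaces}.
Adv.\ Stud.\ Pure Math.\ 69 (2016), 173--205; arXiv:1401.6782.

\bibitem{Ran} Z.~Ran, {\em Geometry on nodal curves II: cycle map and intersection
calculus}. arXiv:math/0410120.

\end{thebibliography}

\end{document}
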